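# The symmetries of Hilbert function spaces on bounded symmetric domains and on the Hilbert ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all Hilbert spaces of holomorphic functions on an irreducible bounded symmetric domain that are preserved by a standard weighted action of the automorphism group, without assuming unitarity or uniform boundedness. We then determine all invertible weighted composition operators on rotation-invariant spaces, with no regularity assumption on the weight or on the coefficients of the kernel. On the ball there is a dichotomy, and in higher rank a trichotomy. Finally, we solve the two problems of Hartz and Tornes on the infinite-dimensional ball. Their dichotomy holds there for unitary operators. It fails for co-isometries, and we determine exactly when.

## 1. Introduction

A *weighted composition operator* (WCO) on a function space on $\Omega$ is an operator $W_{\delta,\phi}f=\delta\cdot(f\circ\phi)$, where $\delta:\Omega\to\mathbb C$ and $\phi:\Omega\to\Omega$. We call $\delta$ the weight and $\phi$ the symbol, and write $C_\phi=W_{1,\phi}$. Hartz and Tornes [HT] start from the following question: if rotations act unitarily on a space, what other symmetries does it have?

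### Known results

*Unitary symmetries.* Martín, Mas and Vukotić [MMV] on the disc, and Hartz and Tornes on the ball $\mathbb B_d$ with $d<\infty$, showed that only the kernels $(1-\langle z,w\rangle)^{-\gamma}$ admit nontrivial unitary or co-isometric WCOs. For these kernels the operators were found by Le [Le]. See [DN] for the polydisc. For $d=\infty$ and unbounded kernels, both the unitary and the co-isometric problem are left open in [HT].

*Invariant spaces.* On bounded symmetric domains, the spaces on which the automorphism group acts unitarily are parametrized by the Wallach set [FK]. See [A, C] for the related classifications of Arazy, Fisher and others. For general Banach completions of a Harish-Chandra module, the Casselman–Wallach theorem determines the norm up to a polynomial loss [BK]. An exact result is known on the disc. Lefèvre, Li, Queffélec and Rodríguez-Piazza [LLQR] proved that a weighted Hardy space is invariant under unweighted composition with automorphisms if and only if its defining sequence is slowly oscillating.

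*Invertible symmetries.* Bourdon [B] proved that the symbol of an invertible WCO on a weighted Hardy space of the disc is an automorphism. Masuda [M] studies when two such spaces on balls are isomorphic through a WCO. Deciding *which* automorphisms occur on a given space includes the problem of classifying weakly homogeneous unilateral shifts, that is, shifts similar to their Möbius transforms. Sufficient conditions and examples are in [G, HJ]. As Ghara [G] points out, unboundedness of $C_\phi$ does not by itself exclude weak homogeneity, since a weight might compensate for it.

### New results

Let $\Omega\subset\mathbb C^d$ be an irreducible bounded symmetric domain of rank $r$ in its circled convex realization. Let $G$ be the identity component of $\operatorname{Aut}\Omega$, and let $\mathbb K\subset G$ be the stabilizer of $0$. The polynomials split into inequivalent irreducible $\mathbb K$-modules $\mathcal P_m$, indexed by the set $\Lambda$ of integer tuples $m_1\ge\dots\ge m_r\ge0$.

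Let $K_m$ be the reproducing kernel of $\mathcal P_m$ in the Fischer inner product. Let $\Delta$ be the Jordan triple determinant, and let $\alpha$ be half the characteristic multiplicity usually denoted by $a$. The Faraut–Korányi formula [FK] reads
$$\Delta(z,w)^{-\nu}=\sum_m(\nu)_mK_m(z,w),\qquad (\nu)_m=\prod_{j=1}^r\prod_{i=0}^{m_j-1}\bigl(\nu+i-\alpha(j-1)\bigr).$$

A *$\mathbb K$-invariant space* is a reproducing kernel Hilbert space on $\Omega$ with kernel
$$K=\sum_m a_mK_m,\qquad a_m\ge0 .\tag{1.1}$$
Its *coefficients* are $c_m=a_m/(m_1!\cdots m_r!)$. On the ball, $r=1$, $\Delta=1-\langle z,w\rangle$ and $K=\sum c_n\langle z,w\rangle^n$.

Put
$$D(m,n)=\sum_{j=1}^r\Bigl|\log\frac{1+m_j}{1+n_j}\Bigr|.$$
We call $c$ *slowly oscillating* if there are constants $C,A>0$ such that
$$c_n\le Ce^{AD(m,n)}c_m\tag{1.2}$$
for all $m,n$. For a positive sequence in rank one, this means that $c_m\asymp c_n$ for $n\le m\le2n$.

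For $\nu\in\mathbb C$, let $q_\nu(m)$ be the number of vanishing factors in $(\nu)_m$. We say that $c$ satisfies $(S_\nu)$ if (1.2) holds whenever $q_\nu(m)\le q_\nu(n)$. Outside a discrete set of real $\nu$, this is the same as slow oscillation. Finally, put
$$U_g^\nu f(z)=\Delta(z,g0)^{-\nu}f(g^{-1}z),\qquad g\in\operatorname{Aut}\Omega .$$

**Theorem A.** *Let $\nu\in\mathbb C$, and let $\mathcal H$ be a Hilbert space of holomorphic functions on $\Omega$ with continuous point evaluations. Then $U^\nu_g\mathcal H\subset\mathcal H$ for all $g\in G$ if and only if $\mathcal H$ is, up to an equivalent norm, a $\mathbb K$-invariant space whose coefficients satisfy $(S_\nu)$.*

Every nonnegative sequence satisfying $(S_\nu)$ occurs, since it is dominated by a multiple of the coefficients of $\Delta^{-\mu}$ for large $\mu$. For the disc and $\nu=0$ we recover the theorem of [LLQR], with a short proof.

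The next theorem allows arbitrary weights and symbols.

**Theorem B.** *Let $\mathcal H$ be a $\mathbb K$-invariant space containing $1$ and the coordinate functions. Assume that $\Omega$ is its domain of convergence, that is, $\sum a_mK_m(z,z)=\infty$ for $z\notin\overline\Omega$. Then exactly one of the following holds.*

1. *The sequence $c$ is slowly oscillating. The invertible WCOs are exactly the $W_{\delta,\phi}$ with $\phi\in\operatorname{Aut}\Omega$ and $\delta$ an invertible multiplier.*
2. *The sequence $c$ is not slowly oscillating, but satisfies $(S_\nu)$ for some $\nu$. Then $\nu$ is unique, all multipliers are constant, and the invertible WCOs are exactly the nonzero multiples of the $U_g^\nu$, $g\in\operatorname{Aut}\Omega$.*
3. *The sequence $c$ satisfies no $(S_\nu)$. The invertible WCOs are exactly the $W_{\delta,\phi}$ with $\phi$ a linear automorphism and $\delta$ an invertible multiplier.*

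*Spaces of type 2 exist if and only if $r\ge2$.*

Thus on the ball, a single invertible WCO with $\phi(0)\neq0$ forces unweighted composition with every automorphism to be bounded. We also obtain the classification of weakly homogeneous multiplication tuples on $\mathbb K$-invariant spaces.

**Corollary C.** *Let $\mathcal H\ni1$ be a $\mathbb K$-invariant space on which the coordinate functions are multipliers. The following are equivalent:*

- *$(M_{z_i})_i$ is jointly similar to $(M_{\phi_i})_i$ for some $\phi\in\operatorname{Aut}\Omega$ with $\phi(0)\ne0$;*
- *this holds for every $\phi\in\operatorname{Aut}\Omega$;*
- *$c$ is slowly oscillating.*

Now let $\mathbb B_\infty$ be the unit ball of $\ell^2$. Let $k(t)=\sum c_nt^n$ converge on $\mathbb D$, with $c_0=1$, $c_1>0$ and $c_n\ge0$. Let $\mathcal H_k$ be the space on $\mathbb B_\infty$ with kernel $k(\langle z,w\rangle)$.

**Theorem D.**

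(a) *If $k$ is not of the form $(1-t)^{-\gamma}$, then every unitary WCO on $\mathcal H_k$ has a linear unitary symbol and a unimodular constant weight.*

(b) *$\mathcal H_k$ admits a co-isometric WCO whose symbol is not a linear isometry if and only if*
$$k(f(t))=k(f(0))\,k(t)\tag{1.3}$$
*for some $f(t)=\sum p_nt^n$ with $p_n\ge0$, $\sum p_n=1$ and $0<p_0<1$.*

(c) *For $k(t)=\frac12\bigl(1+\frac1{1-t}\bigr)$ there is a co-isometric WCO whose symbol is not a linear isometry followed by an automorphism.*

Part (a) settles the problem stated after [HT, Theorem 1.3]. Part (c) answers [HT, Question 5.6] negatively, on a complete Pick space that is an equivalent renorming of the Drury–Arveson space. After taking logarithms, (1.3) is the Abel equation that also governs stationary measures of Galton–Watson processes [Har].

The proof of Theorem A averages the kernel over $G$, which makes the Lie algebra act by skew-symmetric operators up to bounded errors. For one-parameter groups, such a renorming is a theorem of Haase [Ha]. In Theorem B the operators need not form a projective representation. We handle this with a Harnack inequality for a Markov kernel on $\Lambda$.

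## 2. Standard facts

Unless another source is given, the following facts can be found in [A, FK, Lo]. The domain $\Omega$ is the open unit ball of a norm $\|\cdot\|$.

**(F1)** The group $\mathbb K$ consists of unitary maps, contains the rotations $e^{i\theta}I$, and acts irreducibly on $\mathbb C^d$. Every $\mathbb K$-invariant positive sesqui-holomorphic kernel has the form (1.1). The group $G$ is transitive. Automorphisms fixing $0$ are linear and preserve every $K_m$.

The Lie algebra of $G$ is $\mathfrak g=\mathfrak k\oplus\{X_v:v\in\mathbb C^d\}$, where $X_v(z)=v-Q(z)v$ and $Q(z)v$ is quadratic in $z$. We have $\operatorname{Ad}(k)X_v=X_{kv}$, and every $g\in G$ has the form $\exp(X_v)k$ with $k\in\mathbb K$.

Put $|g|=\operatorname{artanh}\|g0\|$, the Carathéodory distance from $0$ to $g0$. This length is subadditive, $|g^{-1}|=|g|$, and $|\exp X_v|=\|v\|$. Haar measure on $G$ is bi-invariant and has at most exponential growth. So for large $A$ we have a probability measure
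$$d\mu_A(g)=\text{const}\cdot e^{-A|g|}\,dg,$$
which is invariant under inversion and under $\mathbb K$.

**(F2)** The Hermitian polynomial $\Delta(z,w)$ equals $1-\langle z,w\rangle$ plus terms of bidegree $(j,j)$, $2\le j\le r$. It has no zeros on $\Omega\times\Omega$, and
$$\Delta(g^{-1}z,g^{-1}w)=\frac{\Delta(g0,g0)\Delta(z,w)}{\Delta(z,g0)\Delta(g0,w)}.\tag{2.1}$$
Factoring $\lambda\mapsto\Delta(\lambda z,w)$ gives $|\log\Delta(z,w)|\le-r\log(1-\|z\|)\le 2r\operatorname{artanh}\|z\|$. Hence
$$U^\nu_gU^\nu_h=\kappa(g,h)U^\nu_{gh},\qquad \bigl|\log|\kappa(g,h)|\bigr|\le2r|\nu|\min(|g|,|h|),\tag{2.2}$$
where $\kappa(g,h)=\Delta(g^{-1}0,h0)^{-\nu}$.

**(F3)** Call $m\to n$ an *edge* if $m,n\in\Lambda$ and $n$ is obtained by increasing one entry $m_j$ by $1$. The Pieri rule ([AZ, Proposition 4.4], [GKP, Lemma 3.2]) says that $\langle z,w\rangle K_m=\sum_{m\to n}\gamma_{mn}K_n$, where
$$\gamma_{mn}=\bigl(n_j+\alpha(r-j)\bigr)\prod_{i\ne j}\frac{n_j-n_i+\alpha(i-j-1)}{n_j-n_i+\alpha(i-j)} .$$
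Each factor in the product lies in $[(1+\alpha)^{-1},2]$, so $\gamma_{mn}\asymp n_j$.

Let $P_m$ be the projection onto $\mathcal P_m$, and let $M_v$ be multiplication by $\langle z,v\rangle$. In the Fischer inner product $M_v^*=\partial_v$. The Pieri rule then says that $\sum_iM_{e_i}P_mM_{e_i}^*=\sum_{m\to n}\gamma_{mn}P_n$ for an orthonormal basis $(e_i)$. So $P_nM_vP_m=0$ unless $m\to n$ is an edge, and on an edge
$$\sup_{\|v\|\le1}\|P_nM_vP_m\|^2\asymp n_j .\tag{2.3}$$

**(F4)** The Hardy space $H^2\subset L^2(S)$ has kernel $\Delta^{-d/r}$. Here $S$ is the Shilov boundary, which is a $\mathbb K$-orbit, with its invariant probability measure. By (2.1), the operators $V_g=\Delta(g0,g0)^{d/2r}U_g^{d/r}$ form a projective unitary representation on $H^2$.

**(F5)** There is a linearly embedded polydisc $\mathbb D^r\subset\Omega$ whose automorphisms all extend to elements of $G$. Every $z\in\Omega$ is $\mathbb K$-conjugate to a unique point $(\tanh\rho_j(z))_j\in\mathbb D^r$ with $\rho_1\ge\dots\ge\rho_r\ge0$. The map $\rho$ is the Cartan projection, and $|\rho(gz)-\rho(z)|\le|\rho(g0)|$ in the Euclidean norm [Ka, Lemma 2.3].

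## 3. Proof of Theorem A

Fix $\nu$. For a Hermitian sesqui-holomorphic kernel $K$, put
$$(g\cdot K)(z,w)=\Delta(z,g0)^{-\nu}\,\overline{\Delta(w,g0)^{-\nu}}\,K(g^{-1}z,g^{-1}w).$$
Then $g\cdot(h\cdot K)=|\kappa(g,h)|^2(gh)\cdot K$.

We write $K\le K'$ if $K'-K$ is positive semidefinite, or equivalently if its matrix of Taylor coefficients is. The operator $U_g^\nu$ has norm at most $C$ on the space with kernel $K$ exactly when $g\cdot K\le C^2K$.

**Lemma 3.1.** *For a kernel (1.1), the following are equivalent.*

(a) *For some $A>0$, $g\cdot K\le e^{A|g|}K$ for all $g\in G$.*

(b) *For some $B>0$, $c_n\le e^{BD(m,n)}c_m$ whenever $q_\nu(m)\le q_\nu(n)$.*

*The constant $B$ can be chosen to depend only on $A$, $\nu$ and $\Omega$.*

**Proof.** For an edge $m\to n$ in the $j$th entry, put $\lambda=\nu+m_j-\alpha(j-1)$. We show that both conditions are equivalent to
$$|n_jc_n-\lambda c_m|\le C\sqrt{c_mc_n}\quad\text{on all edges.}\tag{3.1}$$

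*The derivative of the kernel.* Let $g_t=\exp(tX_v)$. The derivative of $U^\nu_{g_t}$ at $t=0$ is $T=R_v-\partial_v$, where $R_v=\nu M_v+\partial_{Q(z)v}$ raises degrees by one.

In a Fischer-orthonormal basis of homogeneous polynomials, the coefficient matrix of $K$ is $\mathbf a=\sum a_mP_m$. The coefficient matrix of $\dot K=\frac d{dt}\big|_{0}\,g_t\cdot K$ is $\dot{\mathbf a}=T\mathbf a+\mathbf aT^*$. It is the sum of the degree-raising operator $R_v\mathbf a-\mathbf aM_v$ and its adjoint.

For large real $\nu$ and the kernel $\Delta^{-\nu}$, the derivative vanishes by (2.1). Therefore $(\nu)_mP_nR_vP_m=(\nu)_nP_nM_vP_m$. So $P_nR_vP_m$ equals $\lambda P_nM_vP_m$ on edges and is zero otherwise. Both sides are affine in $\nu$, so this holds for all $\nu\in\mathbb C$. For general $K$, the nonzero blocks of $\dot{\mathbf a}$ are thus among
$$P_n\dot{\mathbf a}P_m=(\lambda a_m-a_n)P_nM_vP_m\qquad(m\to n)\tag{3.2}$$
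and their adjoints.

*Equivalence of (a) and (3.1).* Differentiating (a) at $t=0$ from both sides gives
$$\pm\dot K\le A\|v\|K\qquad\text{for all }v.\tag{3.3}$$
Conversely, (3.3) and (2.2) give
$$\tfrac d{dt}\,g_t\cdot K\le(A+4r|\nu|)\|v\|\,g_t\cdot K.$$
Apply Gronwall's inequality to each quadratic form $\sum\xi_i\bar\xi_l\,(g_t\cdot K)(z_i,z_l)$. This gives (a) for $g=\exp X_v$, and hence for all $g$.

Next, (3.3) implies $\|P_n\dot{\mathbf a}P_m\|\le A\|v\|\sqrt{a_ma_n}$. These block estimates in turn imply (3.3) with constant $2rA$, because each $m$ lies on at most $2r$ edges. By (3.2) and (2.3), the block estimates amount to
$$\sqrt{n_j}\,|a_n-\lambda a_m|\le C\sqrt{a_ma_n},$$
which is (3.1).

*Equivalence of (3.1) and (b).* On an edge, $D(m,n)\asymp1/n_j$ and $|\lambda-n_j|\le C$. Call the edge a *wall* if $\lambda=0$. On walls, $n_j$ is bounded and $q_\nu(n)=q_\nu(m)+1$. On other edges, $|\lambda|\asymp n_j$ and $q_\nu(n)=q_\nu(m)$.

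Assume (b). On an edge that is not a wall, $c_m\asymp c_n$ and $n_j|c_n-c_m|\le Cc_m$. On a wall, $c_n\le Cc_m$. In both cases (3.1) follows.

Assume (3.1). If $c_n>c_m$, then $n_j(c_n-c_m)\le C'\sqrt{c_mc_n}$, so
$$\sqrt{c_n}\le(1+C'/n_j)\sqrt{c_m}.$$
If $c_m>c_n$ and $\lambda\ne0$, then $|\lambda|(c_m-c_n)\le C'\sqrt{c_mc_n}$, so
$$\sqrt{c_m}\le(1+C'/|\lambda|)\sqrt{c_n}.$$
Thus (b) holds for a step up any edge, and for a step down any edge that is not a wall.

Finally, consider the indices $j$ for which $\alpha(j-1)-\nu$ is a nonnegative integer. Such an index contributes to $q_\nu(m)$ exactly when $m_j>\alpha(j-1)-\nu$, so the contributing indices form an initial segment of this set. It follows that $q_\nu(m\vee n)=\max(q_\nu(m),q_\nu(n))$, where $\vee$ is the entrywise maximum. If $q_\nu(m)\le q_\nu(n)$, take a path from $m$ up to $m\vee n$ and then down to $n$. It descends no wall, and its total length is $D(m,n)$. This proves (b). ∎

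**Proof of Theorem A.** Suppose that $c$ satisfies $(S_\nu)$, and put
$$\tilde c_n=\inf\{e^{AD(m,n)}c_m:\ q_\nu(m)\le q_\nu(n)\}.$$
Then $c/C\le\tilde c\le c$, and $\tilde c$ satisfies Lemma 3.1(b) by the triangle inequality. So all $U^\nu_g$ are bounded.

Conversely, let $\mathcal H$ be invariant, with kernel $K$. Each $U_g^\nu$ is bounded by the closed graph theorem. The closed sets $\{g:g\cdot K\le NK\}$ therefore cover $G$. By Baire's theorem and (2.2), $\|U_g^\nu\|$ is bounded on compact sets.

Every $g$ is a product of at most $|g|+1$ elements of length at most one. Applying this to $g$ and $g^{-1}$ gives
$$e^{-C(1+|g|)}K\le g\cdot K\le e^{C(1+|g|)}K .$$
For large $A$, the kernel $\tilde K=\int g\cdot K\,d\mu_A(g)$ therefore defines an equivalent norm on $\mathcal H$. It is $\mathbb K$-invariant, and
$$h\cdot\tilde K=\int|\kappa(h,g)|^2\,(hg)\cdot K\,d\mu_A(g)\le e^{(A+4r|\nu|)|h|}\tilde K .$$
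By Lemma 3.1, its coefficients satisfy $(S_\nu)$. ∎

If $K$ was already $\mathbb K$-invariant, its coefficients are comparable to those of $\tilde K$, and so they too satisfy $(S_\nu)$.

## 4. The symbol is an automorphism

The following extends Bourdon's result for the disc.

**Proposition 4.1.** *Under the hypotheses of Theorem B, if $W=W_{\delta,\phi}$ is invertible, then $\phi\in\operatorname{Aut}\Omega$.*

**Proof.** Put $v=W^{-1}1$ and $u=(W^{-1}z_i)_i$. Since $\delta\cdot(v\circ\phi)=1$, the holomorphic function $\delta=W1$ has no zeros. Hence $\phi=(Wz_i/\delta)_i$ is holomorphic.

The meromorphic map $\psi=u/v$ satisfies $\psi\circ\phi=\mathrm{id}$. So $E=\phi(\Omega)$ is an open subset of
$$\Omega'=\{w\in\Omega: v(w)\ne0,\ \det\psi'(w)\ne0\}.$$
The set $\Omega'$ is the complement of a proper analytic subset, so it is connected and dense. We show that $E$ is closed in $\Omega'$.

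Let $w\in\Omega'\cap\overline E$. The map $\psi$ sends a neighbourhood $N\subset\Omega'$ of $w$ biholomorphically onto a ball $B$ centred at $\zeta=\psi(w)\in\overline\Omega$. Its inverse $\chi$ agrees with $\phi$ on the nonempty open set $\psi(N\cap E)$, and hence on the convex set $B\cap\Omega$. If $\zeta\in\Omega$, then $w=\phi(\zeta)\in E$.

Suppose that $\zeta\in\partial\Omega$. Every $f\in\mathcal H$ then extends holomorphically to $B$, as $(W^{-1}f/v)\circ\chi$. Apply this to all rotations of $f$. It follows that $\lambda\mapsto f(\lambda\zeta)$ is holomorphic for $|\lambda|<1+2\varepsilon$, with $\varepsilon>0$ independent of $f$. So the homogeneous expansion of every $f\in\mathcal H$ converges at $z=(1+\varepsilon)\zeta$. The uniform boundedness principle gives $\sum a_mK_m(z,z)<\infty$, contrary to the hypothesis.

Thus $E=\Omega'$. In particular $\psi$ is bounded there, and it extends to a holomorphic map $\Omega\to\overline\Omega$. By the maximum principle for $\|\psi\|$, it maps into $\Omega$. By continuity, $\phi\circ\psi=\mathrm{id}$ on $\Omega$. ∎

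## 5. Arbitrary weights

In this section $\mathcal H$ is any $\mathbb K$-invariant space containing $1$. Let $\Sigma$ be the group of automorphisms that are symbols of invertible WCOs. It contains all linear automorphisms. For $g\in\Sigma$, choose an invertible operator
$$W_gf=\delta_g\cdot(f\circ g^{-1}),\qquad\delta_g(0)=1 .$$
Each $\delta_g$ is holomorphic and has no zeros. We assume no regularity in $g$.

**Proposition 5.1.** *Suppose that some element of $\Sigma$ moves $0$. Then $G\subset\Sigma$, and:*

(a) *if all multipliers are constant, then $c$ satisfies $(S_\nu)$ for some $\nu$;*

(b) *otherwise, $c$ is slowly oscillating.*

### Step 1: $G\subset\Sigma$

The span of the spaces $\operatorname{Ad}(x)\mathfrak k$, $x\in\Sigma$, is $\operatorname{Ad}\mathbb K$-invariant. It properly contains $\mathfrak k$, because conjugating the rotation field $iz$ by $x$ gives a field that vanishes only at $x0$. Since $\mathfrak g/\mathfrak k$ is irreducible, the span is $\mathfrak g$.

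Choose a basis $\operatorname{Ad}(x_i)Z_i$ of $\mathfrak g$, with $x_i\in\Sigma$ and $Z_i\in\mathfrak k$. The products
$$\prod_i x_i\exp(t_iZ_i)x_i^{-1}\tag{5.1}$$
lie in $\Sigma$ and give local coordinates near the identity of $G$. Hence $G\subset\Sigma$.

### Step 2: proof of (a)

Two invertible WCOs with the same symbol differ by an invertible multiplier. So in case (a) the weight $\delta_g$ is unique. Consequently $\delta_k=1$ for $k\in\mathbb K$, and
$$\delta_{gh}=\delta_g\cdot(\delta_h\circ g^{-1})/\delta_h(g^{-1}0).$$
By this identity and (5.1), $\delta_g(z)$ is jointly smooth for $g$ near the identity, and then on all of $G\times\Omega$.

Let $\ell_X=\frac d{dt}\big|_0\delta_{\exp tX}$. This function is holomorphic, is real-linear in $X$, and vanishes for $X\in\mathfrak k$. Since $\delta_{kgk^{-1}}=\delta_g\circ k^{-1}$, we have
$$\ell_{X_{kv}}(kz)=\ell_{X_v}(z).$$
Taking $k=e^{i\theta}I$ shows that $\ell_{X_v}(z)$ is linear in $z$ and conjugate-linear in $v$. By Schur's lemma it equals $\nu\langle z,v\rangle$ for some $\nu\in\mathbb C$.

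The holomorphic one-forms $\omega_g=d\log\bigl(\delta_g\,\Delta(\cdot,g0)^\nu\bigr)$ satisfy $\omega_{gh}=\omega_g+(g^{-1})^*\omega_h$. Their derivative in $g$ vanishes at the identity, and hence everywhere. So $\omega_g=0$ and $W_g=U_g^\nu$ for all $g\in G$. Theorem A now gives (a).

### Step 3: $\delta_g$ and $1/\delta_g$ are bounded for each $g\in G$

Put $\Phi(z)=\log K(z,z)$. For an invertible $W_{\delta,\phi}$, the identity $W_{\delta,\phi}^*K(\cdot,z)=\overline{\delta(z)}K(\cdot,\phi z)$ gives
$$\log|\delta(z)|^2=\Phi(z)-\Phi(\phi z)+O(1)\qquad(z\in\Omega).\tag{5.2}$$
So it suffices to show that $\Phi\circ g-\Phi$ is bounded for every $g\in G$.

On $\mathbb D^r$, the function $K(z,z)$ is a symmetric power series in the $|z_j|^2$ with nonnegative coefficients. Hence $\Phi=\Psi\circ\rho$, where $\Psi:[0,\infty)^r\to\mathbb R$ is symmetric and nondecreasing in each variable. By (F5) it suffices to prove
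$$\Psi(s+\tfrac14,\rho')-\Psi(s,\rho')\le C\qquad(s\ge0,\ \rho'\in[0,\infty)^{r-1}).\tag{5.3}$$

Let $\tau(z)=(2z-1)/(2-z)$. Choose $\phi\in G$ acting on $\mathbb D^r$ by $(z_1,z')\mapsto(\tau z_1,z')$, and choose an invertible $W_{\delta,\phi}$. Put $u=\log|\delta|^2$, a pluriharmonic function.

The main term in (5.2) is unchanged when $z'$ is replaced by $e^{i\theta}z'$. Averaging over $\theta$ gives
$$\Phi(z_1,z')-\Phi(\tau z_1,z')=u(z_1,0)+O(1)\tag{5.4}$$
uniformly on $\mathbb D^r$.

Since $\tau'(1)=3$, we have $|\tau'|\ge2$ on a disc $B$ centred at $1$. The identity $1-|\tau z|^2=|\tau'(z)|(1-|z|^2)$ shows that $|\tau z|\le|z|$ on $B\cap\mathbb D$. By (5.4), the harmonic function $u(\cdot,0)$ is bounded below on $B\cap\mathbb D$. By Fatou's theorem it has a finite radial limit at some $\zeta\in B\cap\partial\mathbb D$. So (5.4) is bounded along the radius $z_1=t\zeta$, uniformly in $z'$. As $t\to1$,
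$$\operatorname{artanh}t-\operatorname{artanh}|\tau(t\zeta)|\longrightarrow\tfrac12\log|\tau'(\zeta)|>\tfrac14 .$$
This proves (5.3) for all large $s$.

For $s$ in a bounded interval, use (5.4) at $z_1=\tanh(s+\operatorname{artanh}\frac12)$. Then $\tau z_1=\tanh s$, and $z_1$ stays in a compact subset of $\mathbb D$. This completes the proof of (5.3).

### Step 4: a Harnack inequality on $\Lambda$

We now work in the Hardy space, whose norm we denote by $\|\cdot\|_2$. Hilbert–Schmidt norms also refer to $H^2$. Put $d_m=\dim\mathcal P_m$, and put $E_F=\sum_{m\in F}P_m$ for $F\subset\Lambda$. Fix $\mu=\mu_A$ and define
$$\Pi(m,F)=\frac1{d_m}\int\|P_mV_gE_F\|_{HS}^2\,d\mu(g)=\frac1{d_m}\int\|E_FV_gP_m\|_{HS}^2\,d\mu(g).$$
The two expressions agree because $\mu$ is invariant under inversion. Each $\Pi(m,\cdot)$ is a probability measure on $\Lambda$.

We claim that there is a constant $B$ such that, for all $m$, $n$ and $F$,
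$$\Pi(n,F)\le e^{2BD(m,n)}\,\Pi(m,F).\tag{5.5}$$

The operator $Y=\int V_gE_FV_g^*\,d\mu(g)$ commutes with $\mathbb K$, so $Y=\sum_m\Pi(m,F)P_m$. A change of variables gives $V_hYV_h^*\le e^{A|h|}Y$. By (F2), the corresponding kernel
$$K^F=\sum_m\Pi(m,F)\,(d/r)_mK_m$$
therefore satisfies $h\cdot K^F\le e^{(A+2d)|h|}K^F$, with $\nu=d/r$.

We have $q_{d/r}\equiv0$. Let $s_m>0$ be the coefficients of the Hardy space. Lemma 3.1 gives
$$s_n\Pi(n,F)\le e^{BD(m,n)}s_m\Pi(m,F),$$
with $B$ independent of $F$. Taking $F=\Lambda$ and exchanging $m$ and $n$ gives $s_m\le e^{BD(m,n)}s_n$. Together these prove (5.5).

### Step 5: proof of (b)

Conjugation by $W_g$ shows that the multiplier algebra is invariant under $G$. So if there is a nonconstant multiplier, there is one whose differential at $0$ is nonzero. Its linear part is again a multiplier, by averaging over rotations. By irreducibility of $\mathbb K$, all linear functions are multipliers, and hence so are all polynomials.

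In particular every $a_m$ is positive, and
$$\|f\|_{\mathcal H}^2=\sum_m\beta_m\|P_mf\|_2^2,\qquad\beta_m=s_m/c_m .$$
For $L>1$ put
$$F_m^+=\{l:\beta_l>L\beta_m\},\qquad F_m^-=\{l:\beta_l<\beta_m/L\},\qquad F_m=F_m^+\cup F_m^-.$$
We first show that, for each fixed $g\in G$,
$$\varepsilon_L(g):=\sup_m\frac{\|E_{F_m^+}V_gP_m\|_{HS}^2+\|P_mV_gE_{F_m^-}\|_{HS}^2}{d_m}\longrightarrow0\qquad(L\to\infty).\tag{5.6}$$

For an orthonormal basis $(e_i)$ of $\mathcal P_m$ in $H^2$, the function $\sum|e_i|^2$ is $\mathbb K$-invariant, so it equals $d_m$ on $S$. Hence for $\theta\in H^\infty(\Omega)$,
$$\|M_\theta P_m\|_{HS}=\sqrt{d_m}\,\|\theta\|_2,\qquad\|P_mM_\theta\|_{HS}\le\sqrt{d_m}\,\|\theta\|_2 .\tag{5.7}$$

By Step 3, $W_g=M_\omega V_g$ with $\omega,1/\omega\in H^\infty$. Since polynomials are dense in $H^2$, we can choose a polynomial $p$ for which $\theta=p\omega-1$ is arbitrarily small in $H^2$. Composition with $g$ is bounded on $H^2$. So, given $\varepsilon>0$, we can arrange that $\|\theta\|_2\le\varepsilon$ and $\|\theta\circ g\|_2\le\varepsilon$.

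The operator $T=M_pW_g$ is bounded on both $H^2$ and $\mathcal H$, and
$$T-V_g=M_\theta V_g=V_gM_{\theta\circ g}.$$
Let $N$ be the norm of $T$ on $\mathcal H$. By the formula for $\|f\|_{\mathcal H}$, both $E_{F_m^+}TP_m$ and $P_mTE_{F_m^-}$ have norm at most $NL^{-1/2}$ on $H^2$. Both have rank at most $d_m$. Together with (5.7), this gives
$$\varepsilon_L(g)\le2(NL^{-1/2}+\varepsilon)^2,$$
which proves (5.6).

The functions $\varepsilon_L$ are measurable and bounded by $2$, and they do not involve the choice of the $W_g$. By dominated convergence,
$$\sup_m\Pi(m,F_m)\le\int\varepsilon_L\,d\mu\longrightarrow0 .$$
Fix $L$ so large that this supremum is less than $(1+e^{4B})^{-1}$.

If $D(m,n)\le2$, then (5.5) gives $\Pi(n,F_m\cup F_n)<1$. So some $l\in\Lambda$ lies outside both $F_m$ and $F_n$, and
$$\beta_m\le L\beta_l\le L^2\beta_n .$$
For general $m,n$, cut the path through $m\vee n$ into at most $D(m,n)+1$ pieces of length at most $2$. This shows that $\beta$ is slowly oscillating. Hence so is $c=s/\beta$, and Proposition 5.1 is proved. ∎

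### Proof of Theorem B

By Proposition 4.1, the symbols of invertible WCOs form exactly the group $\Sigma$. Operators with the same symbol differ by an invertible multiplier.

In case 1, Theorem A with $\nu=0$ and (F1) show that $C_\phi$ is bounded and invertible for every $\phi\in\operatorname{Aut}\Omega$. This gives the stated description.

In case 2, Theorem A shows that every $U_g^\nu$ is bounded and invertible. Proposition 5.1(b) shows that all multipliers are constant, and the description follows. If $(S_{\nu'})$ also holds, then $\Delta(\cdot,w)^{\nu-\nu'}$ is a multiplier for every $w\in\Omega$, so $\nu'=\nu$.

In case 3, Proposition 5.1 shows that $\Sigma$ fixes $0$. So it consists of the linear automorphisms.

It remains to decide when case 2 occurs. Let $r=1$. Then $(S_\nu)$ can differ from slow oscillation only if $\nu=-N$ for an integer $N\ge0$. The convergence hypothesis gives $c_n>0$ for some $n>N$. By $(S_\nu)$, all $c_n$ are then positive, and (1.2) holds for $m,n>N$. So $c$ is slowly oscillating.

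If $r\ge2$, put $c_m=1+m_1$ when $m_2=0$, and $c_m=1$ otherwise. This sequence is not slowly oscillating. It satisfies $(S_\alpha)$, because $q_\alpha(m)=0$ exactly when $m_2=0$. It differs from the Hardy coefficients by polynomially bounded factors, so its domain of convergence is $\Omega$. ∎

### Proof of Corollary C

Suppose that $X$ is invertible and $XM_{z_i}=M_{\phi_i}X$ for all $i$. Then $Xp=(X1)\cdot(p\circ\phi)$ for every polynomial $p$. By density, $X=W_{X1,\phi}$. If $\phi(0)\neq0$, Proposition 5.1(b) shows that $c$ is slowly oscillating. Conversely, if $c$ is slowly oscillating, then every $C_\phi$ is invertible and implements the similarity. ∎

## 6. The Hilbert ball: proof of Theorem D

We use the following facts from [HT, Lemmas 2.1 and 3.1–3.3]. The operator $W=W_{\delta,\phi}$ is a co-isometry on $\mathcal H_k$ if and only if
$$k(\langle z,w\rangle)=\delta(z)\overline{\delta(w)}\,k(\langle\phi(z),\phi(w)\rangle).\tag{6.1}$$
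In that case $\phi$ and $\eta=1/\delta$ are holomorphic. If moreover $\phi(0)=0$, then $\delta$ is a unimodular constant and $\phi$ is a linear isometry, which is unitary if $W$ is.

So let $W$ be a co-isometry with $s=\|\phi(0)\|^2>0$. Since $k'(s)>0$, the function $k$ has a local inverse taking $k(s)$ to $s$. Near $(k(s),0)$ define
$$F(x,t)=k^{-1}(x\,k(t))=\sum_nF_n(x)t^n .$$
Put $x(z)=\eta(z)\overline{\eta(0)}$, so that $x(0)=k(s)$. For $z,w$ near $0$, (6.1) says that
$$\langle\phi(z),\phi(w)\rangle=F\bigl(\eta(z)\overline{\eta(w)},\langle z,w\rangle\bigr).\tag{6.2}$$

**Freezing the weight.** Finitely many homogeneous polynomials of positive degree on $\ell^2$ vanish on a common two-dimensional subspace (compare [PZ]). Indeed, they have a common zero $e_1\ne0$ in any subspace of sufficiently large finite dimension. For each such polynomial $p$, the coefficients of $\lambda\mapsto p(\lambda e_1+y)$ are then homogeneous polynomials of positive degree in $y$. These have a common zero $e_2\neq0$ orthogonal to $e_1$.

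Fix $N$, and apply this to the Taylor terms of $\eta$ of degrees $1,\dots,N$. We obtain orthonormal vectors $e_1,e_2$ such that
$$\eta(w)=\eta(0)+O(\|w\|^{N+1})\qquad\text{for }w=w_1e_1+w_2e_2 .$$
Write $\phi(w_1e_1+w_2e_2)=\sum\xi_{ij}w_1^iw_2^j$, and put $z_i=\langle z,e_i\rangle$. Comparing coefficients of $\bar w_1^i\bar w_2^j$ in (6.2) gives
$$\langle\phi(z),\xi_{ij}\rangle=\binom{i+j}{i}F_{i+j}(x(z))\,z_1^iz_2^j\qquad(i+j\le N).\tag{6.3}$$
This holds for all $z$ in a neighbourhood of $0$ in $\ell^2$.

**Proof of (b).** In (6.3) take $(i,j)=(n,0)$ and $z=\lambda e_1$, and compare coefficients of $\lambda^n$. This gives
$$p_n:=F_n(k(s))=\|\xi_{n0}\|^2\qquad(n\le N).$$
Parseval's identity for $\lambda\mapsto\phi(\lambda e_1)$ gives $\sum_{n\le N}p_n\le1$.

The numbers $p_n$ do not depend on $N$. So $f(t)=F(k(s),t)=\sum p_nt^n$ has nonnegative coefficients with sum at most one, and $p_0=s\in(0,1)$. It maps $\mathbb D$ into $\mathbb D$ and satisfies (1.3). Since $k(s)>1$ and $k$ is increasing on $[0,1)$, we have $f(t)>t$ there. Hence $\sum p_n=1$.

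Conversely, given $f$, identify $\bigoplus_{n\ge0}(\ell^2)^{\otimes n}$ with $\ell^2$, and put
$$\phi(z)=(\sqrt{p_n}\,z^{\otimes n})_{n\ge0},\qquad\delta=k(p_0)^{-1/2}.\tag{6.4}$$
Then $\langle\phi(z),\phi(w)\rangle=f(\langle z,w\rangle)$. So $\phi$ maps $\mathbb B_\infty$ into itself, (6.1) holds, and $\phi(0)\ne0$. ∎

**Proof of (a).** Suppose that $W$ is unitary and $s>0$. We must show that $k=(1-t)^{-\gamma}$. Iterating (1.3) shows that $k$ is unbounded on $[0,1)$. In particular, $c_M>0$ for some $M\ge2$.

The function $\eta$ is not constant. Otherwise (6.2) would give $\langle\phi(z),\phi(0)\rangle\equiv s$, and $W$ would annihilate the nonzero function $\langle\cdot,\phi(0)\rangle-s$.

Suppose that $F_2\circ x\not\equiv0$. Take $N=2$ and put $\ell_{ij}=\langle\cdot,\xi_{ij}\rangle$. By (6.3), the linear forms $\ell_{20},\ell_{11},\ell_{02}$ are linearly independent. Therefore
$$P=(\ell_{11}^2-4\ell_{20}\ell_{02})\,\ell_{11}^{M-2}$$
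is a nonzero homogeneous polynomial of degree $M$ in finitely many linear forms, and so $P\in\mathcal H_k$. By (6.3), $P\circ\phi$ vanishes near $0$. Hence $WP=0$, a contradiction.

Thus $F_2\circ x\equiv0$. Since $x$ is nonconstant, the open mapping theorem gives $F_2\equiv0$. Now compare the coefficients of $1,t,t^2$ in $k(F(x,t))=xk(t)$. With $y=F_0(x)$ we obtain
$$k(y)=x,\qquad k'(y)F_1(x)=c_1x,\qquad\tfrac12k''(y)F_1(x)^2=c_2x .$$
So $kk''/(k')^2=2c_2/c_1^2$ near $s$, and hence identically. It follows that $(k/k')'$ is constant, so
$$\frac{k'(t)}{k(t)}=\frac{c_1}{1-\sigma t}$$
for some real $\sigma$. Since $\log k$ is smooth and unbounded on $[0,1)$, we must have $\sigma=1$. Therefore $k=(1-t)^{-c_1}$. ∎

**Proof of (c).** For $k(t)=\frac{2-t}{2(1-t)}$ and $f(t)=\frac2{3-t}$, we have $k\circ f=2k$. So (6.4) defines a co-isometric WCO, and
$$\frac{1-\langle\phi(z),\phi(w)\rangle}{1-\langle z,w\rangle}=\frac1{3-\langle z,w\rangle}.$$
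For a linear isometry followed by an automorphism, the kernel on the left has rank one, by the ball case of (2.1). The kernel on the right has infinite rank. ∎
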